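\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\kto}{\rightsquigarrow}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\CR}{\mathrm{cr}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\defeq}{\mathrel{:=}}
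\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Taylor remainders and higher order chain rules]{Taylor remainders and higher order chain rules for abelian functor calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the higher order chain rule of Bauer, Johnson, Osborne, Riehl, and Tebbe for directional derivatives in abelian functor calculus. We show that the directional derivative is characterized by a first-order Taylor formula with remainder, and obtain the chain rule by substituting one such formula into another. The argument applies to arbitrary chain complex valued functors, reduced or not, and yields chain homotopy equivalences that are natural in all variables. We also recover the Fa\`a di Bruno formula of the same authors and, for natural chain homotopy equivalence classes of functors, their cartesian differential category.
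\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Chain rules}
The directional derivative of a smooth function $f$ is the only function $\nabla f(v;x)$, linear in $v$, for which
\[ f(x+v)=f(x)+\nabla f(v;x)+O(|v|^2). \]
This characterization proves the chain rule. Modulo $O(|v|^2)$ we have
\begin{equation}\label{eq:classical}
f(g(x+v))\equiv f\bigl(g(x)+\nabla g(v;x)\bigr)\equiv f(g(x))+\nabla f\bigl(\nabla g(v;x);g(x)\bigr),
\end{equation}
and the last term is linear in $v$, so it must be $\nabla(f\circ g)(v;x)$. Huang, Marcantognini, and Young \cite{HMY} iterate $\nabla$ to form higher order directional derivatives $\Delta_nf$, whose chain rule reads
\[ \Delta_n(f\circ g)=\Delta_nf(\Delta_ng,\ldots,\Delta_1g;g). \]

Goodwillie's calculus of homotopy functors \cite{G3} has chain rules as well. They are due to Klein and Rognes \cite{KR} for first derivatives, and to Ching \cite{Ching}, Arone and Ching \cite{AC}, and Blans and Blom \cite{BB} for higher ones.

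\subsection{Chain rules in abelian functor calculus}
Write $F\colon\cB\kto\cA$ for a functor from an abelian category $\cB$ to non-negatively graded chain complexes in an abelian category $\cA$. Johnson and McCarthy \cite{JM} constructed a directional derivative $\nabla F$ in this setting. They proved the first-order chain rule up to quasi-isomorphism, assuming that the inner functor is reduced. Bauer, Johnson, Osborne, Riehl, and Tebbe removed that assumption, passed to chain homotopy equivalences, and extended the rule to all orders \cite[Theorem 8.1]{BJORT}. Our purpose is to give a simpler proof of their theorem, in the following form.

{\renewcommand{\thethm}{\ref{thm:higher}}
\begin{thm}
For all functors $F\colon\cB\kto\cA$ and $G\colon\cC\kto\cB$ and all $n\geq0$, there is a chain homotopy equivalence, natural in $V_n,\ldots,V_1,X$,
\begin{multline*}
\Delta_n(F\circ G)(V_n,\ldots,V_1;X)\\ \simeq\Delta_nF\bigl(\Delta_nG(V_n,\ldots,V_1;X),\ldots,\Delta_1G(V_1;X);G(X)\bigr).
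\end{multline*}
\end{thm}
\addtocounter{thm}{-1}}

The proof in \cite{BJORT} first establishes $D_1(F\circ G)\simeq D_1F\circ D_1G$ for reduced $G$, where $D_1$ is linearization. This takes two appendices, containing a retraction theorem for bicomplexes, a comparison of two ways to prolong a functor to complexes, and the analysis of a tricomplex. The first-order rule is then obtained by expanding both sides in cross effects and matching summands, and the higher order rule by studying the iterates of a tangent functor. Osborne and Tebbe \cite{OT} give another proof for $n=2$, a term by term computation that relies on the same properties of $D_1$. Our proof uses none of these steps.

\subsection{Remainders}
We instead give \eqref{eq:classical} a meaning for functors. The role of $O(|v|^2)$ is played by \emph{remainders}: direct summands of functors $H(V,V)$, where $H$ vanishes when either argument is zero. A chain map is a \emph{first-order inclusion} if in each degree it is a split monomorphism whose cokernel is a remainder. There is a first-order inclusion
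\[ F(X\oplus V)\longrightarrow F(X)\oplus\nabla F(V;X), \]
and this property characterizes $\nabla F$ among functors linear in $V$ (Proposition \ref{prop:taylor}). The definition places no condition on differentials, so one can check degree by degree that first-order inclusions survive substitution (Lemma \ref{lem:substitution}). The two congruences in \eqref{eq:classical} thus become two first-order inclusions, and the chain rule follows.

Several of the ingredients are known. Lemma \ref{lem:vanishing} is a form, for chain homotopy classes, of Pirashvili's vanishing lemma \cite{P} (see also \cite[\S2]{Dj}), and its proof is the usual comparison argument for projective resolutions. The adjunction and the contraction that we use come from \cite{JM}. That linearization kills the functors $H(V,V)$ is \cite[Corollary 5.13]{BJORT}, where it is deduced from the chain rule for $D_1$; the topological counterpart is in \cite[\S3]{G3}. Replacing the two factors of a composite by their approximations, one at a time, is also the strategy of \cite[Proposition 6.1]{Ching}. The passage from first to higher order is a formal induction, the same as for functions. Our contribution is to use the degreewise notion of first-order inclusion both to characterize the derivative and to control composites.

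\subsection{The categorical context}
Two further results of \cite{BJORT} are a Fa\`a di Bruno formula for $\Delta_nF$ and the construction of a cartesian differential category in the sense of \cite{BCS}. The second led to Cockett and Lemay's axioms for linearization \cite{CL} and to Bauer, Burke, and Ching's tangent structure for Goodwillie calculus \cite{BBC}. We do not need either result for Theorem \ref{thm:higher}, but both follow with one more lemma, so we include them as Theorems \ref{thm:faa} and \ref{thm:cdc}. The morphisms of our category are \emph{natural} chain homotopy equivalence classes of functors, whereas \cite{BJORT} uses pointwise classes. Remark \ref{rmk:pointwise} shows that this change is needed for composition to be well defined.

\subsection{Organization of the paper}
Section \ref{sec:cross} introduces remainders, and Section \ref{sec:composition} describes their behavior under composition. Section \ref{sec:linear} characterizes the linearization. The first-order and higher order chain rules are proved in Sections \ref{sec:first} and \ref{sec:higher}. Up to that point, the only result we quote beyond elementary homological algebra is the Dold--Kan correspondence. Section \ref{sec:faa} contains the two further results.

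\subsection*{Conventions}
The categories $\cA,\cB,\cC$ are abelian, and we work in a universe large enough to form functor categories. We regard $F\colon\cB\kto\cA$ as a chain complex in $\Fun(\cB,\cA)$ with terms $F_q$, $q\geq 0$, and an \emph{ordinary} functor $\cB\to\cA$ as a complex concentrated in degree zero. All maps, splittings, and homotopies are natural in all variables. We write $\simeq$ for chain homotopy equivalence and $[M,P]$ for the group of homotopy classes of chain maps. Results of \cite{BJORT} are numbered as in its arXiv version.

\section{Cross effects and remainders}\label{sec:cross}

A smooth function $h(v,w)$ that vanishes on both axes satisfies $h(v,v)=O(|v|^2)$. In this section we study the analogous condition on a functor of a variable $V\in\cB$. Such a functor may also depend on other variables, which we call \emph{parameters} and often suppress. Allowing parameters amounts to replacing $\cA$ by a functor category.

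A functor $M(V)$ is \emph{reduced} if $M(0)=0$, and $H(V,W)$ is \emph{bireduced} if $H(V,0)=0=H(0,W)$. We put $\delta H(V)\defeq H(V,V)$.

\begin{defn}[\cite{EM}]
The first two \emph{cross effects} of $M\colon\cB\to\cA$ are
\begin{align*}
\CR_1M(V)&\defeq\ker\bigl(M(V)\to M(0)\bigr),\\
\CR_2M(V,W)&\defeq\ker\bigl(M(V\oplus W)\to M(V)\oplus M(W)\bigr).
\end{align*}
\end{defn}

The first is reduced and the second is bireduced. The inclusions of summands give splittings
\begin{equation}\label{eq:split}
\begin{aligned}
M(V)&\cong M(0)\oplus\CR_1M(V),\\
\CR_1M(V\oplus W)&\cong\CR_1M(V)\oplus\CR_1M(W)\oplus\CR_2M(V,W).
\end{aligned}
\end{equation}
Both cross effects are additive in $M$ and vanish on constant functors. We apply them degreewise to complexes, where they preserve chain homotopies. A functor $P\colon\cB\kto\cA$ has \emph{degree one} if $\CR_2P\simeq0$.

\begin{lem}\label{lem:adjunction}
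The functor $\delta$, from bireduced functors $\cB^2\to\cA$ to all functors $\cB\to\cA$, is left adjoint to $\CR_2$. The counit $\epsilon\colon\CR_2M(V,V)\to M(V)$ is induced by the fold map $V\oplus V\to V$.
\end{lem}
\begin{proof}
Since $\oplus\colon\cB^2\to\cB$ is left adjoint to the diagonal, composition with the fold map is a bijection from natural maps $H(V,W)\to M(V\oplus W)$ to natural maps $H(V,V)\to M(V)$. If $H$ is bireduced, every map of the first kind lands in $\CR_2M$, because its projections to $M(V)$ and $M(W)$ factor through $H(V,0)$ and $H(0,W)$.
\end{proof}

\begin{defn}
An ordinary functor is a \emph{remainder} if it is a direct summand of $\delta H$ for some bireduced $H$. A chain map $i\colon M\to M'$ of functors $\cB\kto\cA$ is a \emph{first-order inclusion} if each $i_q$ is a split monomorphism whose cokernel is a remainder. The splittings need not commute with the differentials.
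\end{defn}

Finite sums and direct summands of remainders are remainders. Hence first-order inclusions are closed under composition, finite direct sums, and retracts. They also cannot be detected by functors of degree one:

\begin{lem}\label{lem:vanishing}
If $i\colon M\to M'$ is a first-order inclusion and $P$ has degree one, then $i^*\colon[M',P]\to[M,P]$ is a bijection.
\end{lem}
\begin{proof}
Let $Q=\coker i$. Each complex $\Hom(Q_q,P)$ is acyclic, being a summand of a complex $\Hom(\delta H,P)\cong\Hom(H,\CR_2P)\simeq0$. It follows that any chain map $f$ from $Q$ to a shift of $P$ has a null-homotopy $s$. Indeed, put $s_q=0$ for $q<0$; inductively $f_q-s_{q-1}d$ is a cycle in $\Hom(Q_q,P)$, so it equals $ds_q$ for some $s_q$. Thus the total Hom complex $\uHom(Q,P)$ is acyclic. Since $i$ splits in each degree, the sequence
\[ 0\to\uHom(Q,P)\to\uHom(M',P)\to\uHom(M,P)\to0 \]
is exact. So $i^*$ is an isomorphism on $H_0$, as claimed.
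\end{proof}

\section{Composition of functors}\label{sec:composition}

Functors valued in complexes are composed by means of the Dold--Kan correspondence \cite[\S\S8.3--8.4]{Weibel}, which we use in the following form. Over any abelian category, normalization $N$ is an equivalence from simplicial objects to non-negatively graded complexes, with inverse $K$ given by $K_pY=\bigoplus_{[p]\twoheadrightarrow[k]}Y_k$. Both $N$ and $K$ take homotopic maps to homotopic maps, and $N_pZ$ is a direct summand of $Z_p$, naturally in $Z$.

\begin{defn}[{\cite[\S3]{BJORT}}]
The \emph{composite} of $F\colon\cB\kto\cA$ and $G\colon\cC\kto\cB$ is the total complex of the bicomplex $N(FKG)$, where $F$ is applied in each simplicial degree. Thus
\begin{equation}\label{eq:composite}
(F\circ G)_n=\bigoplus_{p+q=n}N_p(F_qKG).
\end{equation}
\end{defn}

We also write $F(G(X))$ for this composite, and treat a tuple of functors as one functor into a product category. The composite is additive in $F$ and is the usual one when $G$ is ordinary. An additive ordinary functor $\phi$ commutes with $K$, so $(F\phi)\circ G\cong F\circ(\phi G)$. Hence there is no ambiguity when complex valued arguments are added, repeated, or omitted.

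\begin{lem}\label{lem:homotopy}
The composite $F\circ G$ preserves chain homotopies, and hence chain homotopy equivalences, in each of $F$ and $G$.
\end{lem}
\begin{proof}
A homotopy in the variable $F$ is natural, so it induces a homotopy of the bicomplex in the $q$ direction that commutes with the $p$ differential. A homotopy in the variable $G$ gives a simplicial homotopy, by the Dold--Kan correspondence for $\Fun(\cC,\cB)$. Simplicial homotopies are defined by equations between composites, so any functor $F$ preserves them. Applying $N$ gives a homotopy in the $p$ direction that commutes with the $q$ differential. With the usual signs, either kind is a homotopy on total complexes.
\end{proof}

The next lemma supplies the two estimates behind \eqref{eq:classical}. Further parameters are allowed in both parts.

\begin{lem}\label{lem:substitution}\leavevmode
\begin{enumerate}
\item If $i\colon M(V)\to M'(V)$ is a first-order inclusion of functors $\cC\kto\cB$, then so is $F(M(V))\to F(M'(V))$ for every $F\colon\cB\kto\cA$.
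\item Let $j\colon M(W;Y)\to M'(W;Y)$ be a first-order inclusion in $W\in\cB$, with parameter $Y\in\cB$. If $U\colon\cC\kto\cB$ is reduced and $S\in\Ch\cB$ is independent of $V$, then $M(U(V);S)\to M'(U(V);S)$ is a first-order inclusion in $V$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:composite}, in each degree the map in question is a retract of a finite sum of maps $F_q(K_pi)$ in case (i), and of maps $j_q(K_pU;K_pS)$ in case (ii). Now $K_pi$ is a finite sum of components of $i$, hence a first-order inclusion; likewise $K_pU$ is reduced and $K_pS$ is independent of $V$. So we may assume that everything is concentrated in degree zero.

In (i), the map $i$ is a retract of an inclusion $M\to M\oplus\delta H$ with $H$ bireduced, and it suffices to treat this inclusion. Its image under $F$ is a split monomorphism with cokernel $\delta H'$, where
\[ H'(V,V')\defeq\coker\Bigl(F\bigl(M(V)\bigr)\to F\bigl(M(V)\oplus H(V,V')\bigr)\Bigr). \]
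The functor $H'$ vanishes wherever $H$ does, so it is bireduced.

In (ii), the cokernel of $j$ is a summand of $H(W,W;Y)$ for some $H$ bireduced in its first two variables. After substitution, $j$ is still a split monomorphism, and its cokernel is a summand of $\delta H'$, where $H'(V,V')\defeq H(U(V),U(V');S)$. This is bireduced because $U(0)=0$.
\end{proof}

\section{Linear approximations}\label{sec:linear}

We now recall the linearization of a functor and prove Taylor's theorem for it. Call $L\colon\cB\kto\cA$ \emph{linear} if it is reduced and has degree one. In the homotopy category of complexes, as in any additive category, the inclusion of a summand is invertible exactly when its complement is zero. So by \eqref{eq:split}, a reduced $L$ is linear if and only if the canonical map $L(V)\oplus L(W)\to L(V\oplus W)$ is a chain homotopy equivalence.

Let $C=\delta\,\CR_2$ be the comonad of Lemma \ref{lem:adjunction}. Since $CM$ is reduced, the counit $\epsilon\colon CM\to M$ lands in $\CR_1M$.

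\begin{defn}[{\cite{JM}, \cite[Definition 5.1]{BJORT}}]
The \emph{linearization} $D_1M$ of $M\colon\cB\kto\cA$ is the total complex of
\[ \cdots\to C^3M\to C^2M\to CM\to\CR_1M, \]
where the differential on $C^kM$ is $\partial=\sum_{i=0}^{k-1}(-1)^iC^i\epsilon$. When there are parameters, we write $D_1^V$ to name the variable being linearized.
\end{defn}

\begin{prop}\label{prop:taylor}
Let $M\colon\cB\kto\cA$ be any functor.
\begin{enumerate}
\item The functor $D_1M$ is linear, and there is a first-order inclusion $M\to M(0)\oplus D_1M$.
\item If $L$ is linear and there is a first-order inclusion $M\to M(0)\oplus L$, then $L\simeq D_1M$.
\end{enumerate}
\end{prop}
\begin{proof}
For (i), note that $P\defeq M(0)\oplus D_1M$ is the total complex of $\cdots\to C^2M\to CM\to M$. The inclusion $M\to P$ is a first-order inclusion, since $C^kM_q$ is a remainder for $k\geq1$. Clearly $D_1M$ is reduced, so it remains to contract $\CR_2D_1M\cong\CR_2P$. The unit of the adjunction gives maps
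\[ s\colon\CR_2C^kM\to\CR_2\,\delta\,\CR_2C^kM=\CR_2C^{k+1}M\qquad(k\geq0). \]
Put $d_i=\CR_2C^i\epsilon$. A triangle identity gives $d_0s=1$, and naturality of the unit gives $d_{i+1}s=sd_i$. Hence $\partial s+s\partial=1$. By naturality $s$ also commutes with the differential of $M$, so it contracts the total complex.

For (ii), both $M(0)\oplus L$ and $M(0)\oplus D_1M$ have degree one. By Lemma \ref{lem:vanishing}, both corepresent $[M,-]$ on the homotopy category of functors of degree one. They are therefore chain homotopy equivalent, by the Yoneda lemma. Applying $\CR_1$ gives $L\simeq D_1M$.
\end{proof}

\section{The first directional derivative}\label{sec:first}

As for functions, the derivative at a point is the linearization of a translate.

\begin{defn}[{\cite{JM}, \cite[Definition 6.1]{BJORT}}]
The \emph{directional derivative} of $F\colon\cB\kto\cA$ is $\nabla F(V;X)\defeq D_1^VF(X\oplus V)$.
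\end{defn}

By Proposition \ref{prop:taylor}(i), with $X$ as a parameter, $\nabla F$ is linear in $V$ and there is a first-order inclusion
\[ \tau_F\colon F(X\oplus V)\longrightarrow F(X)\oplus\nabla F(V;X). \]
We can now repeat the calculation \eqref{eq:classical}.

\begin{thm}\label{thm:first}
For all $F\colon\cB\kto\cA$ and $G\colon\cC\kto\cB$, there is a natural chain homotopy equivalence
\[ \nabla(F\circ G)(V;X)\simeq\nabla F\bigl(\nabla G(V;X);G(X)\bigr). \]
\end{thm}
\begin{proof}
Treat $X$ as a parameter, and put
\[ S=G(X),\qquad U(V)=\nabla G(V;X),\qquad L(V)=\nabla F(U(V);S). \]
By the two parts of Lemma \ref{lem:substitution}, both maps in
\[ F\bigl(G(X\oplus V)\bigr)\xrightarrow{\ F(\tau_G)\ }F\bigl(S\oplus U(V)\bigr)\xrightarrow{\ \tau_F(U(V);S)\ }F(S)\oplus L(V) \]
are first-order inclusions, and hence so is their composite. By Proposition \ref{prop:taylor}(ii), it suffices to show that $L$ is linear. It is reduced because $U(0)=0$ and $\nabla F(0;-)=0$. Its canonical map factors as
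\[ L(V)\oplus L(W)\to\nabla F\bigl(U(V)\oplus U(W);S\bigr)\to\nabla F\bigl(U(V\oplus W);S\bigr). \]
By Lemma \ref{lem:homotopy}, the first arrow is a chain homotopy equivalence because $\nabla F$ is linear in its direction, and the second is one because $U$ is linear.
\end{proof}

To iterate this result, we record what is immediate from the definition of $D_1$.

\begin{obs}\label{obs:formal}
The operations $\CR_1$ and $C$ are additive, are computed componentwise when the target is a product, and commute with precomposition by any ordinary functor $\phi$ that preserves finite sums. All of this is compatible with $\epsilon$. Hence $D_1$ and $\nabla$ preserve direct sums and chain homotopy equivalences, are computed componentwise, and satisfy
\[ D_1(M\phi)\cong(D_1M)\phi,\qquad\nabla(F\phi)(V;X)\cong\nabla F(\phi V;\phi X). \]
\end{obs}

\section{The higher order chain rule}\label{sec:higher}

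The derivative of the tuple $(x^{(n)},\ldots,x',x)$ along a curve $x(t)$ is the shifted tuple $(x^{(n+1)},\ldots,x'',x')$. The higher order directional derivatives are built on this shift. Given variables $V_{n+1},\ldots,V_1,X$, write
\[ \bV=(V_{n+1},\ldots,V_2,V_1),\qquad\bX=(V_n,\ldots,V_1,X). \]

\begin{defn}[{\cite[Definition 7.3]{BJORT}}]
The \emph{higher order directional derivatives} $\Delta_nF\colon\cB^{n+1}\kto\cA$ of $F\colon\cB\kto\cA$ are given by $\Delta_0F\defeq F$ and
\[ \Delta_{n+1}F(V_{n+1},\ldots,V_1;X)\defeq\nabla(\Delta_nF)(\bV;\bX). \]
\end{defn}

\begin{thm}\label{thm:higher}
For all functors $F\colon\cB\kto\cA$ and $G\colon\cC\kto\cB$ and all $n\geq0$, there is a chain homotopy equivalence, natural in $V_n,\ldots,V_1,X$,
\begin{multline*}
\Delta_n(F\circ G)(V_n,\ldots,V_1;X)\\ \simeq\Delta_nF\bigl(\Delta_nG(V_n,\ldots,V_1;X),\ldots,\Delta_1G(V_1;X);G(X)\bigr).
\end{multline*}
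\end{thm}
\begin{proof}
Abbreviate $\Delta_kG(V_k,\ldots,V_1;X)$ to $\Delta_kG$. The case $n=0$ is trivial. Suppose that $\Delta_n(F\circ G)\simeq\Delta_nF\circ J$, where $J(\bX)=(\Delta_nG,\ldots,\Delta_0G)$. The component $\Delta_kG$ of $J$ factors through the projection onto the last $k+1$ coordinates, which takes $\bV$ to $(V_{k+1},\ldots,V_1)$ and $\bX$ to $(V_k,\ldots,V_1,X)$. So Observation \ref{obs:formal} gives
\[ \nabla J(\bV;\bX)\cong(\Delta_{n+1}G,\ldots,\Delta_1G). \]
Applying $\nabla$ to the inductive hypothesis and using Theorem \ref{thm:first}, we obtain
\begin{align*}
\Delta_{n+1}(F\circ G)&\simeq\nabla(\Delta_nF\circ J)(\bV;\bX)\\
&\simeq\nabla(\Delta_nF)\bigl((\Delta_{n+1}G,\ldots,\Delta_1G);(\Delta_nG,\ldots,\Delta_0G)\bigr)\\
&\cong\Delta_{n+1}F(\Delta_{n+1}G,\ldots,\Delta_1G;\Delta_0G).\qedhere
\end{align*}
\end{proof}

This completes the proof of the main theorem. The only structure on $\cC$ that it uses is a zero object and finite coproducts, so the theorem holds for such domains too.

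\section{The Fa\`a di Bruno formula and the differential category}\label{sec:faa}

The remaining results concern the \emph{iterated partial directional derivatives} of \cite{JM}, which are obtained by differentiating repeatedly in the point $X$ alone:
\[ \nabla^kF(V_k,\ldots,V_1;X)\defeq D_1^{V_k}\cdots D_1^{V_1}F(X\oplus V_k\oplus\cdots\oplus V_1). \]
Kernels commute with kernels, so cross effects in distinct variables commute, compatibly with the counits. Hence the operations $D_1^{V_i}$ commute up to isomorphism. Thus $\nabla^kF$ is symmetric in $V_k,\ldots,V_1$, and is linear in each of them by Proposition \ref{prop:taylor}(i). Its total derivative is the sum of its partial derivatives:

\begin{lem}\label{lem:total}
For every $F\colon\cB\kto\cA$ and $k\geq0$,
\begin{multline*}
\nabla(\nabla^kF)\bigl((Z_k,\ldots,Z_1,W);(V_k,\ldots,V_1,X)\bigr)\\
\simeq\nabla^{k+1}F(W,V_k,\ldots,V_1;X)\oplus\bigoplus_{i=1}^k\nabla^kF(V_k,\ldots,Z_i,\ldots,V_1;X),
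\end{multline*}
where $Z_i$ takes the place of $V_i$ in the $i$th summand.
\end{lem}
\begin{proof}
The left side is linear in the tuple $(Z_k,\ldots,Z_1,W)$, so it is equivalent to the sum of the $k+1$ functors obtained by setting all but one of these entries to zero. By Observation \ref{obs:formal}, the term for $W$ is $D_1^W\nabla^kF(V_k,\ldots,V_1;X\oplus W)$, which is the first summand on the right. Similarly the term for $Z_i$ is $D_1^{Z_i}L(V_i\oplus Z_i)$, where $L$ is $\nabla^kF$ viewed as a functor of the direction $V_i$. Since $L$ is linear, this is equivalent to $D_1^{Z_i}(L(V_i)\oplus L(Z_i))$. That in turn is equivalent to $L(Z_i)$, by Proposition \ref{prop:taylor}(ii) applied to an identity map.
\end{proof}

\begin{thm}[{cf.\ \cite[Theorem 7.7]{BJORT}}]\label{thm:faa}
For every $F\colon\cB\kto\cA$ there is a natural chain homotopy equivalence
\[ \Delta_nF(V_n,\ldots,V_1;X)\simeq\bigoplus_{\{S_1,\ldots,S_k\}}\nabla^kF(V_{|S_k|},\ldots,V_{|S_1|};X), \]
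with one summand for each partition of $\{1,\ldots,n\}$.
\end{thm}
\begin{proof}
The case $n=0$ is trivial. To pass from $n$ to $n+1$, apply $\nabla(-)(\bV;\bX)$ to each summand. By Observation \ref{obs:formal}, the result is computed by Lemma \ref{lem:total} at the point $(V_{|S_k|},\ldots,V_{|S_1|},X)$, with $W=V_1$ and $Z_i=V_{|S_i|+1}$. Its terms correspond to adjoining $\{n+1\}$ as a new block and to adding $n+1$ to the block $S_i$. Each partition of $\{1,\ldots,n+1\}$ arises exactly once in this way.
\end{proof}

We use the definition of a \emph{cartesian differential category} \cite{BCS} in the form given in \cite[\S2]{CL}. The category must have finite products and a commutative monoid structure $(\oplus,0)$ on each hom-set, preserved by all precompositions and by postcomposition with projections. It must also have an operation $\nabla$, taking maps $\cB\to\cA$ to maps $\cB\times\cB\to\cA$, such that:
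\begin{enumerate}
\item $\nabla(F\oplus G)=\nabla F\oplus\nabla G$ and $\nabla0=0$;
\item $\nabla F(V\oplus W;X)=\nabla F(V;X)\oplus\nabla F(W;X)$ and $\nabla F(0;X)=0$;
\item $\nabla\phi(V;X)=\phi V$ when $\phi$ is an identity or a projection;
\item $\nabla(F,G)=(\nabla F,\nabla G)$;
\item $\nabla(F\circ G)(V;X)=\nabla F(\nabla G(V;X);G(X))$;
\item $\nabla\nabla F((Z,0);(0,X))=\nabla F(Z;X)$;
\item $\nabla\nabla F((Z,W);(V,X))=\nabla\nabla F((Z,V);(W,X))$.
\end{enumerate}

\begin{thm}[{cf.\ \cite[Corollary 6.6]{BJORT}}]\label{thm:cdc}
Abelian categories and natural chain homotopy equivalence classes of functors $\cB\kto\cA$, with the operation $\nabla$, form a cartesian differential category.
\end{thm}
\begin{proof}
Composition is well defined by Lemma \ref{lem:homotopy}, and identity functors are units because $NK\cong1$. For associativity, which we have not needed until now, we use the Eilenberg--Zilber--Cartier theorem \cite[\S\S2--3]{DP}: for a bisimplicial object in an abelian category, the normalization of the diagonal is naturally chain homotopy equivalent to the total complex of the double normalization. Functors valued in simplicial objects have a strictly associative composition $(\Phi*\Psi)_p=\Phi_p\Psi_p$, and the theorem says that $N(\Phi*\Psi)\simeq N\Phi\circ N\Psi$. Hence both bracketings of $E\circ F\circ G$ are equivalent to $N(KE*KF*KG)$.

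Products of categories are products here, since $\Ch(\cA\times\cB)\cong\Ch\cA\times\Ch\cB$, and the zero category is terminal. The direct sum of functors is preserved by precomposition and by projections.

By Observation \ref{obs:formal}, $\nabla$ is well defined and satisfies (i) and (iv). Axiom (ii) is linearity, and (v) is Theorem \ref{thm:first}. For (iii), the functor $V\mapsto\phi(X\oplus V)$ has first cross effect $\phi$ and second cross effect zero. Finally, Lemma \ref{lem:total} gives
\[ \nabla\nabla F((Z,W);(V,X))\simeq\nabla^2F(W,V;X)\oplus\nabla F(Z;X), \]
which implies (vi) and (vii) because $\nabla^2F$ is reduced in $W$ and symmetric in $W$ and $V$.
\end{proof}

\begin{rmk}\label{rmk:pointwise}
Our treatment of the differential category departs from \cite{BJORT} in two respects. The functor $F(V)=V\otimes V$ on finite-dimensional rational vector spaces explains both.

First, pointwise equivalence classes cannot be composed, contrary to the pointwise part of \cite[Lemma 3.4]{BJORT}. By counting dimensions, $F$ is pointwise isomorphic to $F'(V)=V\oplus\Lambda^2V\oplus\Lambda^2V$. Let $G$ be constant at the complex $\QQ[1]$ consisting of $\QQ$ in degree one. Then $F\circ G\simeq\QQ[2]$ by the Eilenberg--Zilber theorem, while $F'\circ G$ has $\QQ[1]$ as a direct summand.

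Second, \cite[Theorem 6.5]{BJORT} states (vi) as an isomorphism of complexes. We prove a chain homotopy equivalence, which is all that the axiom requires and all that holds in general. Indeed, the left side is isomorphic to $D_1^Z\nabla F(Z;X)$. For $Z\neq0$, its term in degree one is the sum of two copies of the nonzero space $\nabla F(Z;X)_1$.

Neither point affects the statement of \cite[Theorem 8.1]{BJORT}, since the natural equivalence of Theorem \ref{thm:higher} is in particular a pointwise one.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AC} G.~Arone and M.~Ching, \emph{Operads and chain rules for the calculus of functors}, Ast\'erisque \textbf{338} (2011).

\bibitem{BBC} K.~Bauer, M.~Burke, and M.~Ching, \emph{Tangent $\infty$-categories and Goodwillie calculus}, arXiv:2101.07819.

\bibitem{BJORT} K.~Bauer, B.~Johnson, C.~Osborne, E.~Riehl, and A.~Tebbe, \emph{Directional derivatives and higher order chain rules for abelian functor calculus}, Topology Appl. \textbf{235} (2018), 375--427; arXiv:1610.01930.

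\bibitem{BB} M.~Blans and T.~Blom, \emph{On the chain rule in Goodwillie calculus}, arXiv:2410.20504.

\bibitem{BCS} R.~F. Blute, J.~R.~B. Cockett, and R.~A.~G. Seely, \emph{Cartesian differential categories}, Theory Appl. Categ. \textbf{22} (2009), 622--672.

\bibitem{Ching} M.~Ching, \emph{A chain rule for Goodwillie derivatives of functors from spectra to spectra}, Trans. Amer. Math. Soc. \textbf{362} (2010), 399--426; arXiv:0710.5567.

\bibitem{CL} R.~Cockett and J.-S.~P. Lemay, \emph{Linearizing combinators}, arXiv:2010.15490.

\bibitem{Dj} A.~Djament, \emph{Groupes d'extensions et foncteurs polynomiaux}, arXiv:1407.3941.

\bibitem{DP} A.~Dold and D.~Puppe, \emph{Homologie nicht-additiver Funktoren. Anwendungen}, Ann. Inst. Fourier \textbf{11} (1961), 201--312.

\bibitem{EM} S.~Eilenberg and S.~Mac~Lane, \emph{On the groups $H(\Pi,n)$, II}, Ann. of Math. \textbf{60} (1954), 49--139.

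\bibitem{G3} T.~G. Goodwillie, \emph{Calculus III: Taylor series}, Geom. Topol. \textbf{7} (2003), 645--711.

\bibitem{HMY} H.-N. Huang, S.~A.~M. Marcantognini, and N.~J. Young, \emph{Chain rules for higher derivatives}, Math. Intelligencer \textbf{28} (2006), no.~2, 61--69.

\bibitem{JM} B.~Johnson and R.~McCarthy, \emph{Deriving calculus with cotriples}, Trans. Amer. Math. Soc. \textbf{356} (2004), 757--803.

\bibitem{KR} J.~R. Klein and J.~Rognes, \emph{A chain rule in the calculus of homotopy functors}, Geom. Topol. \textbf{6} (2002), 853--887.

\bibitem{OT} C.~Osborne and A.~Tebbe, \emph{A first step toward higher order chain rules in abelian functor calculus}, arXiv:1707.04765.

\bibitem{P} T.~Pirashvili, \emph{Higher additivizations} (Russian), Trudy Tbiliss. Mat. Inst. Razmadze \textbf{91} (1988), 44--54.

\bibitem{Weibel} C.~A. Weibel, \emph{An introduction to homological algebra}, Cambridge University Press, 1994.

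\end{thebibliography}

\end{document}
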